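# Removing the VLB Barrier in Fixed Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since 1981, the standard way to route arbitrary traffic through a sparse network without central control has been Valiant load balancing (VLB), which doubles both path length and bandwidth consumption. Wilson et al. showed that a reconfigurable network can avoid the doubling if its topology is randomized and one of its guarantees may fail with small probability.

We show that neither reconfiguration nor a failure probability is needed. For every $d\ge2$ there are fixed $N$-node networks of degree $d$ on which a deterministic distributed scheme serves every time-varying demand with asymptotically optimal throughput and latency $\log_dN+O(\sqrt{\log N\log\log N})$. Both guarantees improve on VLB by a factor $2-o(1)$. The second-order term is nearly tight. On every network of degree $d$, distributed routing at such throughput requires latency $\log_dN+\Omega(\sqrt{\log N})$, whereas central control can achieve $\log_dN+O(\log\log N)$. We also prove that random regular graphs have asymptotically optimal worst-case throughput.

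## 1 Introduction

A network that connects many machines with few links must carry traffic that its designer cannot predict and that no single node can observe. Valiant and Brebner [VB81] solved this problem by sending each message through a random intermediate node. Their method turns any demand into two copies of the uniform demand, so it pays twice the cost of uniform traffic. No oblivious scheme does asymptotically better [Val83, AWS+22].

Wilson, Amir, Saran, Kleinberg, Shrivastav and Weatherspoon [WAS+24] asked when decentralized routing can avoid this factor of two. They gave two answers for networks whose topology changes over time and is drawn at random, independently of the demand. In the first, throughput holds only with high probability. In the second, latency holds only with high probability, the demand must be stationary, and all nodes must share a bit of global information. This leaves the question open in the setting where it arose, with a fixed topology and a demand chosen by an adversary who knows that topology.

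In this work we show that *distributed routing on a fixed network can remove the factor of two for all demands*. We obtain:

1. a design whose throughput and latency both meet the counting bounds asymptotically;
2. a lower bound showing that its remaining latency overhead is almost entirely forced by decentralization; and
3. a proof that random regular graphs carry their worst demand asymptotically as well as the uniform one.

### 1.1 Summary of results and techniques

We consider directed networks of degree $d$ with $N$ terminals, and write $n=\log_dN$. As in [WAS+24], flow is divisible, and throughput is the guaranteed total injection rate divided by the total link capacity. In a *distributed* scheme, nodes learn about the demand only from messages that cross one link per timestep. Time spent gathering information therefore counts toward latency.

Two known limits provide the benchmarks. Appendix B recalls their proofs.

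1. **Most paths need about $n$ hops.** Hence latency is at least $n-1$ and throughput is at most $(1+o(1))/n$.
2. **Oblivious paths need about $2n$ hops.** Oblivious throughput is at most $(1+o(1))/(2n)$, and oblivious throughput $N^{-o(1)}$ requires latency $(2-o(1))n$.

| Routing | Throughput | Latency | Reference |
|---|---|---|---|
| Oblivious | $\sim 1/(2n)$ | $\sim 2n$ | [VB81, Val83, AWS+22] |
| Distributed | $\sim 1/n$ | $n+\tilde\Theta(\sqrt n)$ | this work |
| Centralized | $\sim 1/n$ | $n+O(\log n)$ | this work |

**Theorem 1.** *Fix $d\ge2$ and let $c=1/(7\sqrt{\log_2d})$. Among networks of degree $d$:*

1. *for infinitely many $N$, there is a direct network with a deterministic distributed scheme of throughput $(1-o(1))/n$ and latency $n+O(\sqrt{n\log n})$;*
2. *for infinitely many $N$, there is a multistage network with a centralized scheme of throughput $(1-o(1))/n$ and latency $n+O(\log n)$;*
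3. *for all large $N$ and every network, any distributed scheme of latency at most $n+c\sqrt n$ has throughput at most $d^{-c\sqrt n}$.*

The model does not limit the size of control messages. When $\log d/\log\log N\to\infty$, our design needs no control messages at all and has $(1+o(1))n+O(1)$ stages (Section 3.3). Appendix A gives a version for indivisible packets, in which polylogarithmically many headers per control message suffice for $(1+\delta)n$ stages. It also answers the question of [WAS+24] about time-varying demands in reconfigurable networks.

Our second theorem concerns undirected graphs, where the counting bound has base $d-1$.

**Theorem 2.** *Fix $d\ge3$. With probability $1-o(1)$, a uniformly random $d$-regular graph on $N$ vertices can route every doubly substochastic demand matrix with congestion at most $(1+o(1))\frac1d\log_{d-1}N$.*

No $d$-regular graph does asymptotically better even on the uniform demand, and oblivious routing needs twice this congestion on every $d$-regular graph.

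**Our design.** We follow a butterfly toward a *scrambled* version of the destination address. Each block of the address can be scrambled in polylogarithmically many ways, so undoing all the choices at the end takes few hops. Uniformly random choices would be oblivious and would overload some links. We show that a very small bias, computed within a sub-butterfly, removes every overload. Because the bias is small, the unscrambling also stays balanced. The information needed to compute the bias travels one block ahead of the flow.

**Our lower bound.** If latency is close to $n$, a typical pair of terminals has few routes. Congesting the most common continuation of a route forces flow to give up half of its remaining routes. We place such obstacles at random, far enough apart that a node cannot detect the next one. Eventually the flow has no alternatives left.

**Random regular graphs.** By duality, we must show that under any link lengths, far-apart terminals can be joined at little more than the average distance. In an expander, only a polynomially small fraction of vertices are unusually far from a typical target. A constant number of random shortcuts therefore escapes all such sets at once. The failure probability is small enough for a union bound over length functions.

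### 1.2 Related work

The closest works are [WAS+24] and [AWS+22], discussed above. Baral et al. [BKM+26] later constructed connection schedules that are near-optimal for all hop counts at once. Their routing is oblivious and retains the factor of two.

**Adaptive routing.** Multibutterflies [Upf92] and their high-degree versions [BRSU97] route permutations in time $O(\log_dN)$, losing a constant factor against the counting bound. Vöcking [Vöc01] achieved time $(1+o(1))\log_2N$ on the hypercube, whose diameter is far above the counting bound for its degree.

**Extractors.** The random permutations in Lemma 4 form a randomness conductor in the sense of [CRVW02]. Extractors were used to build switching networks in [WZ99]. Discarding a small fraction of each input's seeds to avoid collisions is related to the compression method of [BZ23].

**Random topologies.** Random regular graphs were proposed for datacenters in [SHPG12], and [SGK14] observed experimentally that they approach the counting bound on uniform and random traffic. Worst-case guarantees were known up to constant factors [LR99, FZ00]. The throughput model for a recent production deployment uses a random matching as a stand-in for the worst case [BMS+26].

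Eigenvalue bounds alone cannot prove Theorem 2. Some Ramanujan Cayley graphs have diameter at least $(4/3-o(1))\log_{d-1}N$ [Sar19], and hence have a permutation that moves every vertex that far.

## 2 Definitions

**Definition 1.** A *network of degree $d$* is a directed multigraph with in-degrees and out-degrees at most $d$. It has $E$ links and $N$ terminals. Each terminal has an entry node and an exit node, and different terminals have different entries and different exits. A link carries one unit of flow per timestep and takes one timestep to cross. Flow may be divided and may wait at nodes.

**Definition 2.** A network is *direct* if it has $N$ nodes, each of which is both the entry and the exit of one terminal. A *multistage network* has $\ell$ stages of $N/d$ switches, each with $d$ incoming and $d$ outgoing links. Layers of $N$ links join the entries, the successive stages, and the exits. Thus $E=(\ell+1)N$.

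**Definition 3.** A *demand function* assigns a nonnegative $N\times N$ matrix $D(t)$ to each timestep $t\ge0$. It is *admissible* if all row and column sums are at most 1. A *routing scheme of rate $r$* delivers $rD$ within the link capacities for every admissible $D$. Its *throughput* is $rN/E$. Its *latency* is the maximum time from the origination of any flow to its delivery.

**Definition 4.** Every piece of flow has a header recording its source, destination, origination time, and the routing choices made for it so far.

- A scheme is *distributed* if each node's actions depend only on the demands that have originated there and on the flow and control messages it has received. Control messages cross one link per timestep and use no capacity.
- It is *self-routing* if it sends no control messages and each node uses only the amounts and headers of the flow it currently holds.
- It is *oblivious* if the flow of each pair of terminals is divided among paths in fixed proportions.

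A *centralized* scheme is subject to none of these restrictions.

**Definition 5.** We view an undirected multigraph $H$ as a direct network by replacing each edge with two opposite links. The *congestion* $\operatorname{cong}(H,D)$ is the least maximum link load of a multicommodity flow serving the matrix $D$. The *uniform demand* $U$ has all entries $1/N$. We say $H$ has *expansion* $h$ if at least $h|A|$ edges leave every set $A$ containing at most half of the vertices.

## 3 Upper Bound: Distributed Design

In this section we prove parts 1 and 2 of Theorem 1. Both follow from one multistage design.

**Theorem 3.** *Let $d\ge2$ and $w,k\ge1$ be integers, and let $0<\varepsilon<1$. Set*
$$m=kw,\qquad \eta=\frac{\varepsilon}{2m},\qquad Q=\lceil2\eta^{-3}m\ln d\rceil,\qquad s=\lceil(k+1)\log_dQ\rceil .$$
*There is a multistage network with $d^{m+s}$ terminals and $m+4s$ stages that has a deterministic scheme of rate $1-\varepsilon$ in which flow never waits. If $w=1$, the scheme is self-routing. For any $w$, it can be made distributed by inserting at most $w+4k$ stages.*

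Let $\Sigma=[d]^w$. The design uses the following lemma, whose proof is deferred to Section 3.4.

**Lemma 4 (Balancing Lemma).** *Let $Y=\mathcal U\times\Sigma$ for a finite nonempty set $\mathcal U$, let $0<\eta<1$, and let $Q\ge2\eta^{-3}\ln|Y|$. There are permutations $\pi_{\sigma,u}$ of $\Sigma$, indexed by seeds $\sigma\in[Q]$ and $u\in\mathcal U$, with the following property. For $y=(u,v)$, let $h_j(y,\sigma)$ be the first $j$ digits of $\pi_{\sigma,u}(v)$. Whenever $1\le j\le w$ and $\mu:Y\to[0,\alpha]$ has total at most $\alpha d^j$, there is $\theta:Y\times[Q]\to[0,1]$ such that*
$$\frac1Q\sum_\sigma\theta(y,\sigma)\ge1-\eta\qquad\text{for all }y\in Y,\tag{1}$$
$$\frac1Q\sum_{(y,\sigma):\,h_j(y,\sigma)=z}\mu(y)\,\theta(y,\sigma)\le(1+\eta)\alpha\qquad\text{for all }z\in[d]^j.\tag{2}$$

### 3.1 Network Topology

Index the links of each layer by *rows* $(x,p)\in\Sigma^k\times[d]^s$. We call $x$ the *lane* and $p$ the *plane*. A lane consists of $k$ blocks of $w$ digits. A stage *mixes* a digit if each of its switches joins the $d$ rows that differ only in that digit.

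Apply Lemma 4 with $\mathcal U=\Sigma^{k-1}$. For $y\in\Sigma^k$, let $\phi_{i,\sigma}(y)$ be obtained by replacing block $y_i$ with $\pi_{\sigma,y_{-i}}(y_i)$, where $y_{-i}$ lists the other blocks. This defines a permutation of $\Sigma^k$. For $\vec\sigma\in[Q]^k$, put
$$\Phi_{\vec\sigma}=\phi_{k,\sigma_k}\circ\dots\circ\phi_{1,\sigma_1}.$$
Since $d^s\ge Q^{k+1}\ge Q^k/\eta$, we can *reserve* disjoint sets of at least $(1-\eta)d^s/Q^k$ planes for the sequences $\vec\sigma$.

The network has five parts.

1. **Spread.** Mix the $s$ plane digits.
2. **Advance.** Mix the $m$ lane digits in order.
3. **Collect.** Mix the $s$ plane digits.
4. **Unscramble.** In each plane $p$ reserved for $\vec\sigma$, rename row $(z,p)$ as $(\Phi_{\vec\sigma}^{-1}(z),p)$. This is fixed wiring and uses no stage.
5. **Deliver.** Mix the $s$ plane digits twice.

There are $m+4s$ stages in total.

### 3.2 Routing Scheme

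Flow originating in one timestep moves through the stages together and never meets flow from another timestep. It therefore suffices to route a single demand matrix.

In Spread, every switch splits every piece of flow evenly. Afterward all planes hold identical flow, and Advance treats them identically.

Each piece carries a *label* $y\in\Sigma^k$, initially the lane of its destination. On entering block $i$ of Advance, it is split among the seeds. The part with seed $\sigma$ changes its label to $y'=\phi_{i,\sigma}(y)$. It then uses the next $w$ stages to change block $i$ of its lane to $y'_i$.

To specify the split, let
$$\alpha_i=(1-\varepsilon)\left(\frac{1+\eta}{1-w\eta}\right)^i .$$
We maintain the following invariant.

> After $i$ blocks, within each plane, every row holds at most $\alpha_i$ flow and every label is carried by at most $\alpha_i$ flow.

Fix a plane at the start of block $i$. For $1\le j\le w$, let $G_j(x)$ be the group of $d^j$ rows that agree with $x$ outside the first $j$ digits of block $i$. For each such group $G$, let $\mu_G(y)$ be the amount of flow in $G$ with label $y$. By the invariant, Lemma 4 applies to $\mu_G$ with $\alpha=\alpha_{i-1}$. Choose $\theta_G$ by a fixed rule.

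Flow in row $x$ with label $y$ is split among the seeds in proportion to
$$\min_{1\le j\le w}\theta_{G_j(x)}(y,\sigma).$$
By (1), this minimum has average at least $1-w\eta$ over $\sigma$. Hence, for every $j$, the fraction assigned to $\sigma$ is at most
$$\frac{\theta_{G_j(x)}(y,\sigma)}{Q(1-w\eta)}\le\frac1{Q(1-w\eta)}.\tag{3}$$

After $i$ blocks, a piece's lane and label agree in their first $i$ blocks. So a piece with destination lane $b$ and seeds $\vec\sigma$ finishes Advance in lane $\Phi_{\vec\sigma}(b)$. Collect divides it evenly among the planes reserved for $\vec\sigma$, and Unscramble places it in lane $b$. The first half of Deliver spreads it evenly over all planes. The second half steers it to the plane of its destination.

### 3.3 Latency and Throughput

**Proof of Theorem 3.** We use the two facts about mixing the plane digits that underlie VLB.

- If every switch splits evenly, each link load is an average of the initial row loads.
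- If all planes start with identical flow and pieces are steered digit by digit to prescribed planes, each link load is an average of the final row loads.

*Spread and Advance.* Loads in Spread are at most $\alpha_0$. Each destination lane receives at most $\alpha_0d^s$ flow, shared equally among $d^s$ planes. So the invariant holds for $i=0$.

Consider a link leaving the $j$th stage of block $i$. Its flow comes from a single group $G$ of $d^j$ rows. It consists of the pieces in $G$ for which $h_j(y,\sigma)$ takes one particular value. By (2) and (3), the load is at most
$$\frac{(1+\eta)\alpha_{i-1}}{1-w\eta}=\alpha_i.$$
A new label has one preimage under each of the $Q$ permutations $\phi_{i,\sigma}$. By (3), it is carried by at most $\alpha_{i-1}/(1-w\eta)\le\alpha_i$ flow. This preserves the invariant. Moreover $\alpha_k\le1$, because
$$\left(\frac{1-w\eta}{1+\eta}\right)^k\ge1-k(w+1)\eta\ge1-\varepsilon .$$

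*Collect and Deliver.* A row at the end of Collect holds flow with just one destination lane and one seed sequence. By (3), its load is at most
$$\frac{(1-\varepsilon)d^s}{Q^k(1-w\eta)^k}\cdot\frac{Q^k}{(1-\eta)d^s}\le\frac{1-\varepsilon}{1-(m+1)\eta}\le1 .$$
The two averaging facts now bound all loads in Collect and Deliver by 1.

*Distributed implementation.* If $w=1$, each group is the set of inputs of one switch, so the scheme is self-routing.

For general $w$, work within one plane. Let $X_i(x)$ list the amount of flow of each label in row $x$ after $i$ blocks. An *$i$-line* consists of the $d^w$ rows that agree outside block $i$. Call row $x$ *informed for block $i$* if its control message contains $X_{i-1}(x')$ for every $x'$ on its $i$-line. This information determines both the seed split at $x$ and the future list $X_i(x)$.

In every inserted stage, flow stays in its row. Before block 1, insert $w$ stages that mix block 1, and use them to broadcast $X_0$ along the 1-lines. Every row is then informed for block 1.

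Suppose every row is informed for block $i<k$. Let $\tau$ exchange blocks $i$ and $i+1$ of a lane. We proceed in three steps.

1. Before block $i$, compute $X_i(x)$ in row $x$ and send it to row $\tau(x)$.
2. During block $i$, broadcast these messages along the $i$-lines. Row $\tau(x)$ thereby learns $X_i$ on the whole $(i+1)$-line of $x$.
3. After block $i$, send this information back from $\tau(x)$ to $x$.

Every row is now informed for block $i+1$. Steps 1 and 3 each need only two inserted stages. Indeed, $\tau$ matches up at most $N/2$ disjoint pairs of rows, and a switch can accommodate $\lfloor d/2\rfloor\ge d/3$ pairs. In total we insert at most $w+4k$ stages. ∎

For $w=1$ and fixed $\varepsilon$, the number of stages is $n+3s=n+O(1+n\log_d\log N)$, with a constant independent of $d$. This is the self-routing result stated in Section 1.1.

Next we make every node a terminal.

**Lemma 5.** *Fix $d$. A distributed design from Theorem 3 with $R$ terminals and $\ell$ stages yields a direct network of degree $d$ on $\Theta(R\ell)$ nodes. It has a distributed scheme of rate $(1-\varepsilon-O(\ell^{-1/2}))\,d/\ell$ and latency $\ell+O(\sqrt\ell)$.*

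**Proof.** Pair the inputs of every switch with its outputs. This divides the links into $R$ *tracks*, each running from an entry to an exit. Each switch lies on $d$ tracks.

On each track, let $T_0$ be the entry and $T_q$ the exit, and insert nodes $T_1,\dots,T_{q-1}$ at intervals of $\lceil\sqrt\ell\,\rceil$ stages. Add *express links* $T_i\to T_{i+1}$ and two *return links* $T_q\to T_0$. Each $T_i$ has in-degree and out-degree 2.

Let every node send and receive at rate $r$. The outgoing and incoming flow of a switch is divided evenly among its tracks, while each $T_i$ uses its own track. A track then sends and receives at most $\rho=r(\ell/d+q+1)$ per timestep.

Outgoing flow follows its track to the next $T_i$, takes express links to $T_q$, and takes the first return link. It waits at $T_0$ until a fixed time $O(\sqrt\ell)$ after its origination. It then crosses the multistage network to the exit of its destination track. From there it takes the second return link, express links, and finally a segment of the track.

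Each access path has a fixed delay relative to origination, so its load is bounded by its terminal's share of the rate. The express link $T_i\to T_{i+1}$ carries outgoing flow of nodes up to $T_i$ and incoming flow of nodes from $T_{i+1}$ onward. Its load is thus at most $\rho$, as is the load of each return link. After rescaling the multistage scheme, a track link carries at most $\rho/(1-\varepsilon)+O(r\sqrt\ell)$. The stated rate makes all of these at most 1. ∎

**Proof of Theorem 1, parts 1 and 2.** Take $\varepsilon=1/m$, so that $\log Q=O(\log m)$.

For part 1, let $k\to\infty$ and $w=\lceil k\ln k\rceil$. Then $w$, $k$ and $s$ are all $O(\sqrt{m\log m})$. In the network of Lemma 5, both $n$ and the latency are $m+O(\sqrt{m\log m})$. Since $E\le dN$, the throughput is at least $(1-o(1))/n$.

For part 2, take $k=1$ and $w=m\to\infty$, and insert no stages. Then $s=O(\log m)$ and there are $n+3s$ stages. ∎

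### 3.4 Proof of the Balancing Lemma

For $B\subseteq[d]^j$, let $P_y(B)$ be the fraction of seeds with $h_j(y,\sigma)\in B$. Call $y$ *bad for $B$* if $P_y(B)>|B|/d^j+\eta$. We first find permutations such that
$$\text{for every }j\text{ and }B,\text{ at most }\eta|B|\text{ labels are bad for }B.\tag{4}$$

Choose the permutations independently and uniformly, and let $M=|Y|$. Fix $j$, a set $B$ of size $b\ge1$, and a set of $t=\lfloor\eta b\rfloor+1$ labels. The $tQ$ images of these labels are sampled without replacement within each permutation, and independently across permutations. Hoeffding's inequality applies to such samples [Hoe63, Theorems 1 and 4]. All $t$ labels are therefore bad with probability at most
$$e^{-2\eta^2tQ}\le M^{-4t/\eta}.$$
Since $b<t/\eta$, there are at most $M^{b+t}\le M^{2t/\eta}$ choices of the two sets. So (4) fails with probability at most $w\sum_{b\ge1}M^{-2b}\le1/M$. Fix permutations satisfying (4).

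Given $j$ and $\mu$, form a flow network with three kinds of arcs:

- from the source to each $y$, with capacity $(1-\eta)\mu(y)$;
- from each $y$ to each $z\in[d]^j$, with capacity $\mu(y)P_y(\{z\})$;
- from each $z$ to the sink, with capacity $(1+\eta)\alpha$.

A cut whose source side meets $[d]^j$ in $B$ has capacity at least
$$(1+\eta)\alpha|B|+(1-\eta)\sum_y\mu(y)-\sum_y\mu(y)\,\bigl(P_y(B)-\eta\bigr)_+ .$$
In the last sum, labels that are not bad contribute at most $\alpha d^j\cdot|B|/d^j=\alpha|B|$. By (4), bad labels contribute at most $\eta\alpha|B|$. Hence a maximum flow saturates every source arc.

Let $\theta(y,\sigma)$ be the fraction of capacity used on the arc from $y$ to $h_j(y,\sigma)$, or 1 if $\mu(y)=0$. Then (1) and (2) hold. ∎

## 4 Upper Bound: Random Regular Graphs

In this section we prove Theorem 2. We first show that a few random links make the worst demand on any expander about as easy as the uniform demand. We then locate such links inside a random regular graph.

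### 4.1 Expanders with Random Shortcuts

**Theorem 6.** *Fix $\Delta,h,\delta>0$ and $0<\varepsilon<1$. Let $H$ have $N$ vertices, degrees at most $\Delta$, and expansion $h$. Add $q\ge\delta N$ directed shortcuts with fixed tails and random heads. Assume that*

- *no vertex is the tail of more than $\Delta$ shortcuts, or the head of more than $\Delta$;*
- *given all other heads, each head equals any particular vertex with probability at most $\Delta/N$.*

*With probability $1-o(1)$, every doubly substochastic demand can be routed with load $O(1)$ on the shortcuts and load at most $(1+\varepsilon)^2\operatorname{cong}(H,U)+\varepsilon\ln N$ on the links of $H$.*

We use three standard facts. The second is the pruning argument of [BBC+06].

**Lemma 7.** *Let $H$ be as above.*

1. *If two vectors in $[0,C]^N$ have equal sums, some flow moves one to the other with load at most $C/h$.*
2. *After deleting $f<hN/10$ edges, one can delete at most $2f/h$ vertices so that the remaining graph has expansion $h/2$.*
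3. *If $|A|=\Omega(N)$, at most $Ne^{-jh/\Delta+O(1)}$ vertices are more than $j$ hops from $A$.*

**Proof.** For part 1, a set $A$ has surplus at most $C\min(|A|,N-|A|)$. Apply the max-flow min-cut theorem.

For part 2, repeatedly remove a set that violates expansion $h/2$ in the current graph. The union $P$ of the removed sets always satisfies
$$h\min(|P|,N-|P|)\le f+h|P|/2.$$
Thus either $|P|\le2f/h<N/5$ or $|P|>3N/5$. A step removes at most half of the remaining vertices, so it cannot pass from the first case to the second.

For part 3, the ball around $A$ grows by a factor $1+h/\Delta$ per hop until it contains half of the vertices. Its complement then shrinks by a factor $1-h/\Delta$ per hop. ∎

**Proof of Theorem 6.** Let $E$ be the number of links of $H$, so $N\le E\le\Delta N$. Set
$$Z=(1+1/\varepsilon)E,\qquad \mu=\operatorname{cong}(H,U)\,Z/N.$$
Let $\mathcal L$ be the set of nonnegative integer length functions on these links with total at most $Z$. Then $|\mathcal L|\le2^{E+Z}=e^{O(N)}$. All constants below are independent of the length function.

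*Few vertices are far from a typical target.* Fix $\lambda\in\mathcal L$. Routing $U$ optimally shows that the average of $\operatorname{dist}_\lambda(x,t)$ over ordered pairs is at most $\mu$. By Markov's inequality, at least $\varepsilon N^2/2$ pairs have distance at most $(1+\varepsilon)\mu$.

Delete the at most $Z/W$ edges having length greater than $W$ in either direction, and apply Lemma 7.2. For a large constant $W$, we obtain a subgraph $H'$ of expansion $h/2$ that omits a vertex set $P$ with
$$|P|\le\min\{\varepsilon/4,\ \delta/(8\Delta)\}\,N.$$
Distances are still measured in $H$. There is a set $T$ of at least $\varepsilon N/8$ targets, each within distance $(1+\varepsilon)\mu$ from at least $\varepsilon N/8$ vertices of $H'$. For $t\in T$, define
$$F_t=\{x\in V(H'):\ \operatorname{dist}_\lambda(x,t)>(1+\varepsilon)\mu+\varepsilon\ln N\}.$$
Apply Lemma 7.3 in $H'$ with $j=\lfloor(\varepsilon/W)\ln N\rfloor$. It gives $|F_t|\le N^{1-\gamma}$ for a constant $\gamma>0$.

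*Many groups of shortcuts escape every $F_t$.* Let $K=\lceil3/\gamma\rceil$. Order the shortcuts by the positions of their tails on an Euler tour of a spanning tree of $H$. Form $J=\lfloor q/(2K)\rfloor$ groups of $2K$ consecutive shortcuts. Every tail in a group can be reached from the group's first tail along the tour, and different groups use disjoint links.

Call a group *blocked* if, for some $t\in T$, at least $K$ of its heads lie in $F_t$. Any $i$ specified groups are all blocked with probability at most
$$\bigl(N\,4^K(\Delta N^{-\gamma})^K\bigr)^i\le N^{-i}.$$
Since $J=\Theta(N)$, we have $|\mathcal L|\,2^JN^{-J/4}=o(1)$. So with probability $1-o(1)$, fewer than $J/4$ groups are blocked for every $\lambda\in\mathcal L$. Assume this holds.

At most $q/8$ heads lie in $P$, so at most $q/(8K)\le J/2$ groups have more than $K$ heads in $P$. At least $J/4$ groups therefore have, for every $t\in T$, a head outside $P\cup F_t$. Call these groups *good*.

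*Routing at small total length.* Fix $\lambda$ and a demand. By Lemma 7.1, one unit from every vertex can be moved to the first tails of the good groups, with equal amounts for each group and load $O(1)$. Likewise, $N/|T|$ units from every vertex of $T$ can be moved so that every vertex receives one unit. Decompose both flows into paths. This gives each source a distribution over good groups, and each destination a distribution over $T$.

For each source–destination pair, sample a group and a target $t$ from these distributions. Route the flow

1. to the group, and along the tour to a shortcut whose head is outside $P\cup F_t$;
2. across that shortcut, and along a $\lambda$-shortest path to $t$;
3. from $t$ to the destination.

Apart from the shortest paths, this puts load $O(1)$ on every link and shortcut. The total length used in $H$ is at most
$$N\bigl((1+\varepsilon)\mu+\varepsilon\ln N\bigr)+O(Z).\tag{5}$$

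*Duality.* Any nonnegative real length function of total $E/\varepsilon$ rounds up to a member of $\mathcal L$, so (5) holds for it too. Apply the minimax theorem to the polytope of routings that obey the constant bound on shortcut loads. Some such routing has maximum load on $H$ at most (5) divided by $E/\varepsilon$. This is at most
$$(1+\varepsilon)^2\operatorname{cong}(H,U)+\varepsilon^2\ln N+O(1),$$
which proves the theorem for large $N$. ∎

### 4.2 Uniform Demand

The *configuration model* pairs $dN$ half-edges uniformly at random. For fixed $d$, the result is simple with probability bounded away from zero, and conditioned on simplicity it is a uniform $d$-regular graph. Friedman's theorem [Fri08, Bor20] states that with probability $1-o(1)$, all its adjacency eigenvalues except the largest have absolute value at most $2\sqrt{d-1}+o(1)$. Such a graph has expansion bounded below by a positive constant depending only on $d$.

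The next lemma uses the nonbacktracking-walk estimate familiar from [LP16].

**Lemma 8.** *A $d$-regular multigraph $H$ satisfying this eigenvalue bound has $\operatorname{cong}(H,U)\le(1+o(1))\frac1d\log_{d-1}N$.*

**Proof.** Fix $\varepsilon>0$ and let $\ell=\lceil(1+\varepsilon)\log_{d-1}N\rceil$. Send one unit from every vertex along a random nonbacktracking walk of length $\ell$. Each step uses all links equally, so the load is $\ell/d$.

The matrices counting these walks satisfy $A_1=A$, $A_2=A^2-dI$, and $A_{j+1}=AA_j-(d-1)A_{j-1}$ for $j\ge2$. For each nontrivial eigenvalue of $A$, the characteristic roots of this recurrence have modulus at most $\sqrt{d-1}+o(1)$. The symmetric matrix $M=A_\ell/(d(d-1)^{\ell-1})$ of delivered flow therefore has nontrivial eigenvalues of modulus at most $N^{-(1+\varepsilon)/2+o(1)}$. By Cauchy–Schwarz, its rows are within some $\beta=o(1)$ of uniform in $\ell_1$.

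The shortfall $(U-M)_+$ has row and column sums at most $\beta$, and we route it by VLB. Thus $\operatorname{cong}(H,U)\le\ell/d+2\beta\operatorname{cong}(H,U)$. Let $\varepsilon\to0$. ∎

### 4.3 Finding the Shortcuts

**Proof of Theorem 2.** Draw $G$ from the configuration model. Fix $0<\delta\le1/(64d^2)$ and let $q=\lfloor\delta N\rfloor$. Select edges $e_1,\dots,e_q$ in turn, each uniformly among the edges sharing no vertex with earlier selections. Abort if a loop is selected, which never happens when $G$ is simple. Let $V_1$ be the set of endpoints and $V_0$ its complement.

Call $e_i$ *isolated* if no other edge inside $V_1$ touches it. Suppose $G$ is simple. Given the earlier selections, the next one has an endpoint adjacent to an earlier endpoint with probability at most $8d\delta$. Each such event spoils at most $2d$ selections. By a Chernoff bound, at least $q/2$ selections are isolated with probability $1-o(1)$.

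Return to the unconditioned configuration model. The number of edges available at each step depends only on the pairs of half-edges inside $V_1$. Condition on those pairs and on a loop-free selected sequence with at least $q/2$ isolated edges. The rest of the pairing is then uniform, subject to matching every remaining, *free*, half-edge of $V_1$ into $V_0$.

At each vertex of $V_1$, group the half-edges in twos by a fixed rule, leaving out the half-edge of the selected edge if $d$ is odd. Following these groupings and the edges inside $V_1$ joins the free half-edges in pairs by edge-disjoint trails. Call these trails *passages*. Replace each passage, together with its two edges to $V_0$, by a single edge. This gives a $d$-regular multigraph $H$ on $V_0$ whose edges correspond to edge-disjoint trails of $G$.

A completion of the pairing is equivalent to a pairing $H$ together with an assignment of the passages to distinct edges of $H$, each with an orientation. The number of assignments does not depend on $H$. So $H$ follows the configuration model, and given $H$ the assignment is uniform.

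Each isolated $e_i$ has $d-1\ge2$ passages through its endpoints. Designate two of them, and one end of each, and let $x_i,y_i\in V_0$ be the vertices attached to those ends. There is a path of at most three edges from $x_i$ to $y_i$, and these paths are edge-disjoint. They will be our shortcuts.

Condition on $H$ and on the placement of all passages except those defining the $y_i$. Given all other placements, each remaining passage is uniform over the unoccupied edges of $H$, which are at least half of its edges. Hence $y_i$ takes any given value with probability at most $2/|V_0|$. Each vertex is the tail or head of at most $d$ shortcuts.

Friedman's theorem, Theorem 6 and Lemma 8 now apply. With probability $1-o(1)$, every doubly substochastic demand on $V_0$ can be routed in $G$ with congestion at most $(1+O(\varepsilon))\frac1d\log_{d-1}N$.

Finally, $G$ is itself an expander with probability $1-o(1)$. By Lemma 7.1, we can move all sources and destinations evenly onto $V_0$ with additional load $O(1)$. This multiplies row and column sums by at most $1/(1-2\delta)$. All failure probabilities remain $o(1)$ after conditioning on simplicity. Letting $\varepsilon,\delta\to0$ completes the proof. ∎

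## 5 Lower Bound

In this section we prove part 3 of Theorem 1, restated below.

**Theorem 1.3.** *Fix $d\ge2$ and let $c=1/(7\sqrt{\log_2d})$. For large $N$, every distributed scheme of rate $r$ and latency $L\le n+c\sqrt n$ on a network of degree $d$ satisfies $rN/E\le d^{-c\sqrt n}$.*

All demand in the proof originates at time 0. Set
$$S=\lceil c\sqrt n\,\rceil,\qquad\Lambda=d^{S+5},\qquad w=12(S+5),\qquad K=\lfloor\log_2\Lambda\rfloor+1 .$$
Then $d^w=\Lambda^{12}$ and $Kw=(12/49+o(1))n\le n/3$. In particular, $\Lambda^{12K}\le N^{1/3}$.

### 5.1 Routes and Traps

At most $2d^j$ walks of length at most $j$ start at any node, and the same bound holds for walks ending there. Call a pair of terminals $(a,b)$ *typical* if the distance from the entry of $a$ to the exit of $b$ is at least $n-3$, and at most $\Lambda$ walks of length at most $L$ join them. We call these walks the pair's *routes*. For each $a$, each condition excludes at most $N/4$ choices of $b$. So at least $N^2/2$ pairs are typical. We may assume $r>0$, so each typical pair has a route.

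For each typical pair, form a tree whose vertices at depth $i\le K$ are the prefixes of length $iw$ of its routes. The weight of a prefix is the number of routes extending it. For each prefix $p$ of depth less than $K$, designate a child $p^*$ of maximum weight.

Call the root *open*, and call every child of an open prefix $p$ open, except for $p^*$. The child $p^*$ of an open prefix is a *trap*. An open child has at most half the weight of its parent, so open prefixes have depth less than $K$. It follows that every route extends exactly one trap. A pair has at most $\Lambda$ traps, and equally many open prefixes.

A *site* is a pair $(i,e)$ consisting of a depth $1\le i\le K$ and a link. The site of a nonempty prefix is its depth together with its last link. Let $W(\text{root})=\emptyset$, and for **every** child $x$ of an open prefix $p$ let
$$W(x)=W(p)\cup\{\text{the site of }p^*\}.$$
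Thus $W(x)$ has one site at each depth up to that of $x$. If $x$ is a trap, $W(x)$ includes its own site.

We need two counting facts.

**(C1)** Among traps $x$ for which $W(x)$ contains a given site $(i,e)$, there are at most $\Lambda^{12i}$ different sources and at most $N\Lambda^{1-12i}$ different destinations.

Indeed, $e$ is link number $iw$ on some route of the trap's pair. This leaves at most $d^{iw}$ sources and $2d^{n+S-iw}$ destinations.

**(C2)** For a prefix $p$ of depth $i\ge1$, there is a set $I(p)$ of at most $\Lambda^{12i+1}$ sources with the following property. For admissible demands, the amount of the pair's flow that follows $p$ depends only on the demand rows indexed by $I(p)$.

Indeed, routes have at least $n-3$ links. To meet the latency bound, flow must be sent on link number $iw$ by timestep $iw+S+2$. By then, the tail of that link can have heard from at most $2d^{iw+S+2}$ sources.

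### 5.2 A Random Demand

Let $\beta=\Lambda^{-4}$ and $\lambda=1/(2N\Lambda)$. Form a set $B$ by including each site independently with probability $\beta$. Give each trap of depth $i$ an independent coin with heads probability $\lambda\beta^{-i}\le1$.

A trap $x$ is *active* if its coin is heads and $W(x)\subseteq B$. This happens with probability exactly $\lambda$. Let $D(a,b)=1/\Lambda$ if $(a,b)$ has an active trap, and $D(a,b)=0$ otherwise.

For a fixed set $W$ of sites, call $x$ *$W$-active* if it is active when $B$ is replaced by $B\cup W$. Then
$$\Pr[x\text{ is }W\text{-active}]=\lambda\,\Lambda^{4|W(x)\cap W|}.\tag{6}$$

Fix a typical pair $(a,b)$. Let $D_W$ be the demand defined by the $W$-active traps, with its $(a,b)$ entry set to $1/\Lambda$ in all cases. If $x$ is a trap of $(a,b)$, then $D_{W(x)}$ has the distribution of $D$ conditioned on $x$ being active.

**Lemma 9.** *If $|W|\le K$, then $D_W$ is admissible with probability at least $1-\Lambda^{-3}$.*

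**Proof.** First let $W'$ be any set of at most $\Lambda^2$ sites. We claim that the expected number of $W'$-active traps with a given source, or with a given destination, is at most 1.

Traps with $W(x)\cap W'=\emptyset$ contribute at most $N\Lambda\lambda=1/2$. Charge every other trap to the deepest site of this intersection. By (C1) and (6), a site of depth $i$ is charged at most
$$N\Lambda^{2-12i}\cdot\lambda\Lambda^{4i}\le\Lambda^{-7}$$
for a given source, and at most
$$\Lambda^{12i+1}\cdot\lambda\Lambda^{4i}\le N^{-5/9}$$
for a given destination. Summing over $W'$ proves the claim.

Now condition on fewer than $\Lambda$ specified traps being $W$-active. For all other traps, this has the same effect as adding the specified traps' sites to $W$. The enlarged set has at most $K\Lambda\le\Lambda^2$ sites. Applying the claim repeatedly, the expected number of ordered $\Lambda$-tuples of distinct $W$-active traps with a given source, or a given destination, is at most 1.

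So, except with probability $2N/\Lambda!\le\Lambda^{-3}$, every source and every destination has at most $\Lambda-1$ such traps. In that case $D_W$ is admissible. ∎

The next lemma says that the next site is usually invisible from the end of the current prefix.

**Lemma 10.** *Let $p$ be an open prefix of $(a,b)$ of depth $i\ge1$. With probability at least $1-\Lambda^{-3}$, the demands $D_{W(p)}$ and $D_{W(p^*)}$ agree on the rows in $I(p)$.*

**Proof.** A disagreement requires a $W(p^*)$-active trap $y$ whose source is in $I(p)$ and whose set $W(y)$ contains the site of $p^*$. By (C1), each source has at most $N\Lambda^{2-12(i+1)}$ traps containing that site. Let $j\le i+1$ be the least depth at which $W(y)$ meets $W(p^*)$.

If $j=i+1$, we use $|I(p)|\le\Lambda^{12i+1}$. By (6), the expected number of such $y$ is at most
$$\Lambda^{12i+1}\cdot N\Lambda^{2-12(i+1)}\cdot\lambda\Lambda^4=\tfrac12\Lambda^{-6}.$$
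If $j\le i$, then (C1) leaves at most $\Lambda^{12j}$ sources, and the intersection has at most $i+2-j$ sites. The expected number is at most
$$\Lambda^{12j}\cdot N\Lambda^{2-12(i+1)}\cdot\lambda\Lambda^{4(i+2-j)}=\tfrac12\Lambda^{5-8(i+1-j)}.$$
These bounds sum to at most $\Lambda^{-3}$. ∎

### 5.3 Bounding Throughput

**Proof of Theorem 1.3.** For a prefix $x$ of $(a,b)$, let $f(x,D')$ be the fraction of that pair's flow that follows $x$ under demand $D'$. Set it to zero if $D'$ is inadmissible. For open prefixes and traps, define
$$g(x)=\mathbb E\,f\bigl(x,D_{W(x)}\bigr).$$
Lemma 9 gives $g(\text{root})\ge1-\Lambda^{-3}$.

All children of an open prefix $p$ have the same set of sites $W(p^*)$. Therefore
$$\sum_{x\text{ child of }p}g(x)=\mathbb E\,f\bigl(p,D_{W(p^*)}\bigr)\ge g(p)-2\Lambda^{-3}.$$
For the inequality, note that $D_{W(p)}\le D_{W(p^*)}$ entrywise. By Lemmas 9 and 10, except with probability $2\Lambda^{-3}$, both demands are admissible and agree on $I(p)$. By (C2), they then give the same value of $f(p,\cdot)$. At the root, admissibility alone suffices.

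Summing over the at most $\Lambda$ open prefixes gives
$$\sum_{x\text{ trap of }(a,b)}g(x)\ge\tfrac12 .$$

Now run the scheme on $D$. Let $X$ be the total amount of flow that follows an active trap of its own pair, with $X=0$ if $D$ is inadmissible. Each route extends exactly one trap, so
$$\mathbb EX=\sum_{x\text{ trap}}\lambda\cdot\frac r\Lambda\cdot g(x)\ge\frac{N^2}{2}\cdot\frac{1}{2N\Lambda}\cdot\frac r\Lambda\cdot\frac12=\frac{rN}{8\Lambda^2}.$$

All flow counted by $X$ crosses a link that appears in $B$. Each link carries at most $L$ units before the deadline, so $\mathbb EX\le L\cdot\beta KE$. Hence, for large $N$,
$$\frac{rN}{E}\le\frac{8KL}{\Lambda^2}\le\frac1\Lambda\le d^{-c\sqrt n}.\qquad∎$$

The proof also covers randomized schemes on a fixed network that fail with probability at most $1/N$ on each demand. Use the same coins for the demands being compared, and set $f$ and $X$ to zero on failure. Each error term grows by at most $2/N$.

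## 6 Conclusion and Open Questions

We showed that distributed routing on a fixed network can meet the counting bounds on throughput and latency for every demand, up to lower-order terms. At fixed degree, decentralization costs an additive $\tilde\Theta(\sqrt{\log N})$ in latency. Random regular graphs also meet the throughput bound for every demand.

**The remaining gap.** Our bounds on additive latency differ by a factor of order $\sqrt{\log\log N}$. Which one is tight?

**Control messages at constant degree.** Our self-routing design is asymptotically optimal only for superpolylogarithmic degree. Can a constant-degree network achieve the same guarantees with no control messages?

**Latency on random graphs.** Theorem 2 gives a centralized routing. Does a random regular graph admit a distributed scheme with asymptotically optimal throughput and latency?

## References

- [AWS+22] D. Amir, T. Wilson, V. Shrivastav, H. Weatherspoon, R. Kleinberg, R. Agarwal. Optimal oblivious reconfigurable networks. *STOC*, 2022.
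- [BBC+06] A. Bagchi, A. Bhargava, A. Chaudhary, D. Eppstein, C. Scheideler. The effect of faults on network expansion. *Theory Comput. Syst.*, 2006.
- [BKM+26] S. Baral, R. Kleinberg, S. Martin, H. Rogers, T. Wilson, R. Zhang. Universal connection schedules for reconfigurable networking. *SODA*, 2026.
- [BMS+26] G. Bernardi, R. Mahajan, C. Seshadhri, et al. RNG: Flat datacenter networks at scale. arXiv:2604.15261.
- [Bor20] C. Bordenave. A new proof of Friedman's second eigenvalue theorem and its extension to random lifts. *Ann. Sci. Éc. Norm. Supér.*, 2020.
- [BRSU97] A. Borodin, P. Raghavan, B. Schieber, E. Upfal. How much can hardware help routing? *J. ACM*, 1997.
- [BZ23] B. Bauwens, M. Zimand. Universal almost optimal compression and Slepian–Wolf coding in probabilistic polynomial time. *J. ACM*, 2023.
- [CRVW02] M. Capalbo, O. Reingold, S. Vadhan, A. Wigderson. Randomness conductors and constant-degree lossless expanders. *STOC*, 2002.
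- [Fri08] J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. *Mem. AMS*, 2008.
- [FZ00] A. Frieze, L. Zhao. Optimal construction of edge-disjoint paths in random regular graphs. *Combin. Probab. Comput.*, 2000.
- [Hoe63] W. Hoeffding. Probability inequalities for sums of bounded random variables. *JASA*, 1963.
- [LP16] E. Lubetzky, Y. Peres. Cutoff on all Ramanujan graphs. *GAFA*, 2016.
- [LR99] T. Leighton, S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. *J. ACM*, 1999.
- [Sar19] N. Sardari. Diameter of Ramanujan graphs and random Cayley graphs. *Combinatorica*, 2019.
- [SGK14] A. Singla, P. B. Godfrey, A. Kolla. High throughput data center topology design. *NSDI*, 2014.
- [SHPG12] A. Singla, C.-Y. Hong, L. Popa, P. B. Godfrey. Jellyfish: Networking data centers randomly. *NSDI*, 2012.
- [Upf92] E. Upfal. An $O(\log N)$ deterministic packet-routing scheme. *J. ACM*, 1992.
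- [Val83] L. Valiant. Optimality of a two-phase strategy for routing in interconnection networks. *IEEE Trans. Comput.*, 1983.
- [VB81] L. Valiant, G. Brebner. Universal schemes for parallel communication. *STOC*, 1981.
- [Vöc01] B. Vöcking. Almost optimal permutation routing on hypercubes. *STOC*, 2001.
- [WAS+24] T. Wilson, D. Amir, N. Saran, R. Kleinberg, V. Shrivastav, H. Weatherspoon. Breaking the VLB barrier for oblivious reconfigurable networks. *STOC*, 2024. arXiv:2308.14837.
- [WZ99] A. Wigderson, D. Zuckerman. Expanders that beat the eigenvalue bound: Explicit construction and applications. *Combinatorica*, 1999.

## A Two Variants of the Design

### A.1 Reconfigurable Networks

In the model of [WAS+24], the links available in each timestep form a permutation of the nodes, taken from a periodic schedule.

**Corollary 11.** *Fix $g\ge1$ and $0<\varepsilon<1$. For every $N=R^g$ with $R\ge2$, there is a fixed schedule and a self-routing scheme with throughput $(1-\varepsilon)/(g+1)$ and latency $O(N^{1/g}\log^gN)$ for all time-varying demands.*

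**Proof.** Identify the nodes with $[R]^g$, and use labels $(j,y)\in[R]\times[R]^g$. Apply Lemma 4 with $d=R$, $w=1$, $\mathcal U=[R]^g$ and $\eta=\varepsilon/(2g)$, so that $Q=O(\log N)$ suffices. In phase $i$, seed $\sigma$ replaces $y_i$ by $\pi_{\sigma,(j,y_{-i})}(y_i)$. For each $j$ and $\vec\sigma$, the $g$ replacements compose to a permutation $\Phi_{j,\vec\sigma}$ of the nodes.

A period has $g+1$ phases of $RQ^g$ timesteps. Phase $i\le g$ uses each cyclic shift of coordinate $i$ exactly $Q^g$ times. The last phase uses each $\Phi_{j,\vec\sigma}^{-1}$ once.

Flow originating in one period is routed in the next. Flow for $b$ is first divided evenly among the labels $(j,b)$. In units of $Q^g$, each node then holds at most $(1-\varepsilon)R$ flow, and each label is carried by at most $1-\varepsilon$.

In phase $i\le g$, each node acts as one switch of Advance. The calculation in Section 3.3 bounds the flow on each of its $R$ connections by $\alpha_i\le1$, which is the capacity in these units. In the last phase, a link carries flow with just one destination, index $j$ and seed sequence. In the original units, its load is at most $(1-\varepsilon)(1-\eta)^{-g}\le1$. The latency is at most two periods. ∎

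The logarithmic factor is larger than in [WAS+24] when $g\ge2$, but both guarantees hold for every demand and no global information is used.

### A.2 Indivisible Packets

**Corollary 12.** *In Theorem 3, take $\varepsilon\le1/8$ and add $s$ stages. Let each link carry $\kappa\ge C\eta^{-2}\ln N$ packets per timestep, for a large absolute constant $C$. A batch in which every terminal sends and receives at most $(1-4\varepsilon)\kappa$ packets is delivered without waiting with probability at least $1-1/N$. Each control message contains $O(d^w\kappa)$ headers, and none are needed if $w=1$.*

**Proof.** Use the extra stages to repeat Spread just before Collect. Replace every split by independent random choices of the packets, and compute $\theta$ from the actual packet counts in units of $\kappa$. Each header holds the random numbers that will determine its seeds, so the lists $X_i$ can still be computed in advance.

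Expose the choices in $k+4$ rounds: the initial plane, the $k$ seeds, the reserved plane, and the two later intermediate planes. Track the link loads, the label totals in each plane, and the totals for each destination lane and initial sequence of seeds.

Given the earlier rounds, each newly determined quantity is a sum of independent indicators. Its mean is bounded as in Section 3.3, and all these bounds are at least $\kappa/2$ packets. By the Chernoff bound, it exceeds its bound by a factor $1+\eta$ with probability at most $e^{-\eta^2\kappa/6}$. There are $N^{O(1)}$ such quantities. If none exceeds that factor, every load is at most $\kappa(1-4\varepsilon)(1+\eta)^{k+4}/(1-\varepsilon)\le\kappa$. ∎

For fixed $d$, $\varepsilon$ and $\delta>0$, taking $w$ to be a large multiple of $\log k$ gives at most $(1+\delta)n$ stages with $d^w\kappa=(\log N)^{O(1)}$.

## B The Benchmark Bounds

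These arguments follow [Val83] and [AWS+22]. Suppose that at most $3\Delta^j$ nodes lie within distance $j$ from, or to, any node. We may take $\Delta=d$ for networks of degree $d$, and $\Delta=d-1$ for undirected $d$-regular graphs. Here let $n=\log_\Delta N$ and $j=\lfloor n-\log_\Delta n\rfloor$, and consider stationary demands.

All but a fraction $3/n$ of the pairs are more than $j$ apart. Routing the uniform demand therefore gives $rNj(1-3/n)\le E$, so throughput is at most $(1+o(1))/n$.

For an oblivious scheme, let $f_{ab}(e)$ be the load placed on link $e$ by one unit of flow from $a$ to $b$. Define
$$y_{ab}(e)=\mathbf 1[\operatorname{dist}(a,\operatorname{tail}e)\le j]+\mathbf 1[\operatorname{dist}(\operatorname{head}e,b)\le j].$$
For fixed $e$, this matrix has row and column sums at most $N(1+3/n)$. Feasibility gives $r\sum_{a,b}y_{ab}(e)f_{ab}(e)\le N(1+3/n)$. Along a path from $a$ to $b$ with at least $j$ links, the values $y_{ab}(e)$ sum to at least $2j$. Summing over $e$ yields
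$$2jrN^2(1-3/n)\le EN(1+3/n),$$
so oblivious throughput is at most $(1+o(1))/(2n)$.

Finally, suppose the oblivious scheme has latency $L$. Let $y_{ab}(e)$ instead indicate that both distances above are at most $L/2$. Its row and column sums are at most $3\Delta^{L/2}$, and it equals 1 on the middle link of every nonempty routing path. The same summation gives $rN(N-1)\le3E\Delta^{L/2}$. Throughput $N^{-o(1)}$ therefore forces $L\ge(2-o(1))n$.
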